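# Representing dominating reals in iterated and intermediate Hechler extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palumbo proved that every dominating real in the extension by one nondecreasing Hechler real $d$ dominates $z_0\circ d\circ z_1$ for some nondecreasing unbounded ground model functions $z_0,z_1$. We show that this remains true after any further finite support iteration of subforcings of Hechler forcing, in particular in the full Hechler model. For the tree Hechler real the representation survives every finite support iteration of Suslin ccc forcings, while for the ordinary Hechler real it does not. We also characterize the subforcings of Hechler forcing, show that every nontrivial intermediate model is a Cohen extension or contains a Hechler real, and refute Palumbo's trichotomy conjecture.

## 1. Introduction

Throughout, $V$ is the ground model, and *dominating* means eventually dominating every member of $V\cap\omega^\omega$. Let $Z$ be the set of nondecreasing unbounded functions in $V\cap\omega^\omega$. If $e$ is nondecreasing and dominating, then so is each *sandwich*
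$$e_z=z\circ e\circ z\qquad(z\in Z).$$
We say that $e$ *represents the dominating reals of* a model $W$ if every dominating $y\in W$ satisfies $e_z\le^*y$ for some $z\in Z$. Allowing two functions changes nothing, since $e_{\min(z_0,z_1)}\le z_0\circ e\circ z_1$.

We write $\mathbb C,\mathbb D,\mathbb D_{\rm nd},\mathbb D_{\rm tree}$ for Cohen, Hechler, nondecreasing Hechler and tree Hechler forcing.

### Previous results

Palumbo's main theorem [P, Theorem 3] says that a $\mathbb D_{\rm nd}$-generic real $d$ represents the dominating reals of $V[d]$. He states an analogue for $\mathbb D_{\rm tree}$ in [P, §5]. We know of no stronger published form of either result.

He also proved, with Neeman, that $\mathbb D$ and $\mathbb D_{\rm nd}$ have the same generic extensions [P, Theorem 4]. The forcings $\mathbb D$ and $\mathbb D_{\rm tree}$ add generics for each other [P, Proposition 5], but he showed that they are inequivalent. This refuted the conjecture of Brendle and Löwe [BL] that every new real in a Hechler extension generates a Cohen or a Hechler extension. Palumbo conjectured instead that every new real generates an extension by $\mathbb C$, $\mathbb D$ or $\mathbb D_{\rm tree}$ [P, Conjecture 16].

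For a new real $x\in V[d]$, the journal version of [P] shows that $V[x]$ contains a Cohen real. Goldstern and Goto [GG] deduce that no real of $V[d]$ dominates $V[x]$.

### New results

Section 2 defines the *Hechler-type* forcings, each of which has a *canonical* dominating real $e$. They include $\mathbb D$, $\mathbb D_{\rm nd}$ and $\mathbb D_{\rm tree}$. For $\mathbb D_{\rm nd}$, the canonical real is $d$ itself.

Call a forcing *$\omega^\omega$-based* if its Boolean completion has a dense family of nonzero elements $q(i,f)$, for $i\in\omega$ and $f\in\omega^\omega$, such that $f\le g$ implies $q(i,g)\le q(i,f)$. Such forcings are σ-centered. All countable forcings and all Hechler-type forcings are $\omega^\omega$-based.

**Theorem A.** *Let $G$ be generic for a Hechler-type forcing, with canonical real $e$. Let $W$ be an extension of $V[G]$ by a finite support iteration, of any length, of $\omega^\omega$-based forcings. Then $e$ represents the dominating reals of $W$.*

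Palumbo's theorem is the case of $\mathbb D_{\rm nd}$ followed by the empty iteration. Theorem A also applies at every stage of a finite support iteration of $\mathbb D_{\rm nd}$ with generic reals $d_\alpha$. A real of the final model dominates the stage-$\alpha$ model if and only if it dominates $z\circ d_\alpha\circ z$ for some nondecreasing unbounded $z$ in that model.

An *ideal* is a subset of $\omega^\omega$ that is closed downward under $\le^*$ and closed under pairwise maxima.

**Theorem B.** *Let $d$ be $\mathbb D_{\rm tree}$-generic, with canonical real $e$.*

1. *In $V[d]$, every analytic or coanalytic ideal containing $V\cap\omega^\omega$ contains some $e_z$.*
2. *The real $e$ represents the dominating reals of every extension of $V[d]$ by a finite support iteration of Suslin ccc forcings.*
3. *Both statements fail for $\mathbb D_{\rm nd}$. The second fails already for a single Borel σ-centered forcing.*

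The representation theorem for $V[d]$ is the case of (1) in which the ideal is $\{f:f\le^*y\}$. Part (1) does not extend to $\Sigma^1_2$ ideals: if $V=L$, the ideal generated by $L\cap\omega^\omega$ is a counterexample. Part (2) covers arbitrary mixtures of random, amoeba, eventually different and Hechler forcing.

**Theorem C.** *Let $d$ be $\mathbb D$-generic.*

1. *A forcing is $\omega^\omega$-based if and only if its completion embeds completely into the completion of $\mathbb D$.*
2. *Every model $N$ of ZFC with $V\subsetneq N\subseteq V[d]$ is a Cohen extension of $V$ or contains a Hechler real over $V$.*
3. *There are continuum many Hechler-type forcings, each having a generic in $V[d]$, no two of which have a generic extension in common. Palumbo's trichotomy conjecture is false.*

Thus the Brendle–Löwe conjecture becomes true if "is a Hechler extension" is weakened to "contains a Hechler real".

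The language of stems favoring statements comes from the rank analysis of [BD, BL]. The approximations in §5.1 are standard in the theory of $\omega^\omega$-bases [B]. Theorem C(1) extends Truss's construction of a Hechler real from a dominating real and a Cohen real [T]. The traces in §4.3 follow the method of Judah and Shelah [JS].

## 2. Hechler-type forcing

Let $S$ be a nonempty tree of finite sequences from a countable set. Give each nonempty $t\in S$ a nonempty finite set of *labels* $L(t)\subseteq\omega\times\omega$. Say that $t$ *respects* $f\in\omega^\omega$ if $b\ge f(a)$ for all $(a,b)\in L(t)$. We require that:

- $a\ge |t|-1$ whenever $(a,b)\in L(t)$;
- for each $f$, each node has an immediate successor respecting $f$.

Write $t\le(s,f)$ if $s\subseteq t\in S$ and every $u$ with $s\subsetneq u\subseteq t$ respects $f$. The associated *Hechler-type forcing* is $S\times\omega^\omega$, ordered by
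$$(t,g)\le(s,f)\iff t\le(s,f)\text{ and }g\ge f.$$

A branch $r$ *obeys* $(s,f)$ if $r{\restriction}k\le(s,f)$ for all $k\ge|s|$. The conditions obeyed by a branch form a filter. Hence a generic filter consists exactly of the conditions obeyed by the union $r$ of its stems. Put
$$E=\bigcup_{k>0}L(r{\restriction}k),\qquad e(n)=\min\{b:(a,b)\in E,\ a\ge n\}.$$
This is the *canonical real*. It is nondecreasing. For each $f\in V$, almost all $(a,b)\in E$ satisfy $b\ge f(a)$, so $e$ is dominating.

Fix a bijection $\#:\omega^{<\omega}\to\omega$ such that $s\subseteq t$ implies $\#s\le\#t$. The standard examples are as follows.

- For $\mathbb D$, take $S=\omega^{<\omega}$ and $L(s^\frown m)=\{(|s|,m)\}$.
- For $\mathbb D_{\rm nd}$, use the same labels on nondecreasing sequences.
- For $\mathbb D_{\rm tree}$, take $S=\omega^{<\omega}$ and $L(s^\frown m)=\{(\#s,m)\}$. These conditions describe a dense set of Hechler trees, and $e(n)=\min\{d(k):\#(d{\restriction}k)\ge n\}$.

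We use two elementary facts.

**(F1)** In a ccc extension, every countable subset of $V$ is covered by a countable set in $V$. So countably many ground model functions have a common $\le^*$-upper bound in $V$. Likewise, countably many sandwiches of $e$ have a sandwich as a common $\le^*$-lower bound.

**(F2)** If $g_n{\restriction}k_n\le h{\restriction}k_n$ pointwise and $k_n\to\infty$, then $\sup_n g_n$ is everywhere finite.

## 3. Proof of Theorem A

**Lemma 1.** *Work in a ccc extension of $V$, possibly $V$ itself. Suppose that $q(i,f)$ witnesses that a forcing is $\omega^\omega$-based, and that $p$ forces $\dot y$ to be dominating. Then there are $i,h$ with $q(i,h)\le p$ such that, for every $k$, the function $y_k:\omega\to\omega+1$ given by*
$$y_k(n)=\sup\{m:\exists g\ (g{\restriction}k=h{\restriction}k\text{ and }q(i,g)\Vdash\dot y(n)\ge m)\}$$
*is dominating.*

*Proof.* Let $\mathcal F=V\cap\omega^\omega$, ordered by $\le^*$. For each $f\in\mathcal F$, choose $n_f$ and $q(i_f,g_f)\le p$ forcing $\dot y(n)\ge f(n)$ for all $n\ge n_f$. For $\tau\in\omega^{<\omega}$ put
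$$\mathcal F_{i,\tau}=\{f\in\mathcal F:i_f=i,\ \tau\subseteq g_f\}.$$
By (F1), a countable union of noncofinal subsets of $\mathcal F$ is noncofinal. So some $f^*\in\mathcal F$ lies in no noncofinal $\mathcal F_{i,\tau}$. Take $i=i_{f^*}$ and $h=g_{f^*}$. Each $\mathcal F_{i,h\restriction k}$ is cofinal, and $y_k$ eventually dominates all its members. ∎

**Lemma 2.** *Let a ccc forcing $\mathbb P$ be the increasing union of complete subforcings $\mathbb P_k$, $k\in\omega$, and let $G$ be generic. Every dominating $y\in V[G]$ lies above a dominating real of some $V[G\cap\mathbb P_k]$.*

*Proof.* Fix a name $\dot y$ for $y$ and put
$$u_k(n)=\max\{m:\exists p\in G\cap\mathbb P_k\ \ p\Vdash_{\mathbb P}\dot y(n)\ge m\}.$$
Then $u_k\in V[G\cap\mathbb P_k]$ and $u_k\le y$. Each ground model function is eventually dominated by some $u_k$. By (F1), a single $u_k$ dominates them all. ∎

*Proof of Theorem A.* We use induction on the length of the iteration.

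**Length zero.** Let $p$ force that $\dot y$ is dominating. Apply Lemma 1 in $V$, with stems as indices, to obtain $(s,h)$ below $p$. Each $y_k$ belongs to $V$ and is dominating, so it equals $\omega$ almost everywhere.

Choose $z_1\in Z$ and $n_0$ such that $y_{z_1(n)}(n)=\omega$ for all $n\ge n_0$. For $n\ge n_0$ and $m\in\omega$, choose $g_{n,m}$ with
$$g_{n,m}{\restriction}z_1(n)=h{\restriction}z_1(n),\qquad (s,g_{n,m})\Vdash\dot y(n)\ge m.$$
Since $z_1$ is finite-to-one, there is a strictly increasing $F\ge h$ such that
$$F(j)\ge g_{n,m}(a)\quad\text{whenever }z_1(n),m,a\le j.$$
Let $z_0(b)=\max(\{0\}\cup\{m:F(m)\le b\})$.

Suppose the generic branch obeys $(s,F)$. Let $n\ge n_0$ and $m=z_0(e(z_1(n)))>0$. We claim that the branch obeys $(s,g_{n,m})$. Let $(a,b)$ be a label on the branch beyond $s$, so that $b\ge F(a)$.

- If $a<z_1(n)$, then $b\ge h(a)=g_{n,m}(a)$.
- If $a\ge z_1(n)$, then also $b\ge e(z_1(n))\ge F(m)$. Hence $b\ge F(\max(a,m))\ge g_{n,m}(a)$.

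This proves the claim, and so $y(n)\ge m$. Thus $(s,F)$ forces $z_0\circ\dot e\circ z_1\le^*\dot y$. The conclusion follows by density.

**Successor step.** Work in a model $W'$ for which the conclusion holds. Let $p$, in the next iterand, force that $\dot y$ is dominating. Take $i,h,y_k$ from Lemma 1.

Each $\min(y_k,e)$ is a dominating real of $W'$. By the induction hypothesis and (F1), there is one $z\in Z$ with $e_z\le^*y_k$ for all $k$. Choose $k_n\to\infty$ such that $e_z(n)\le y_{k_n}(n)$ for almost all $n$. For these $n$, choose $g_n$ with
$$g_n{\restriction}k_n=h{\restriction}k_n,\qquad q(i,g_n)\Vdash\dot y(n)\ge e_z(n).$$
By (F2), some $g$ bounds $h$ and all the $g_n$ pointwise. Then $q(i,g)\le p$ forces $e_z\le^*\dot y$.

**Limit step.** At countable cofinality, use Lemma 2. At uncountable cofinality, every real appears at an earlier stage. ∎

Iterations cannot be replaced by products. Following [P], write $x\preceq y$ if $z_0\circ x\circ z_1\le^*y$ for some $z_0,z_1\in Z$. In [P, Theorem 19], a ccc extension with dominating reals but no $\preceq$-minimal one is obtained from CH and a sharp for infinitely many Woodin cardinals. Neither hypothesis is needed.

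**Proposition 3.** *The finite support product of $\omega$ copies of $\mathbb D$ adds no $\preceq$-minimal dominating real.*

*Proof.* Let $y$ be dominating. By Lemma 2, there is a dominating $u\le y$ in some $V[d_0,\dots,d_{k-1}]$. For $z_0,z_1\in Z$, the real $w=z_0\circ u\circ z_1$ is dominating and belongs to that model. Since $d_k$ is $\mathbb D^V$-generic over that model, density gives $d_k(n)<w(n)$ infinitely often. Thus $y\not\preceq d_k$, and the dominating real $\min(y,d_k)$ is strictly $\preceq$-below $y$. ∎

## 4. Proof of Theorem B

A forcing is *Suslin* if its set of conditions, its order and its incompatibility relation are analytic. In this section, models are transitive and satisfy a sufficiently large finite fragment of ZFC. We use two standard facts [JS; BJ, §3.6].

**(S1)** A code for a Suslin ccc forcing remains such a code in every generic extension.

**(S2)** Suppose a code defines a Suslin ccc forcing in each of two models $K\subseteq K'$. Then predense sets in $K$ remain predense in $K'$, also below a given condition. Hence generics over $K'$ restrict to generics over $K$.

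### 4.1. Three Cohen reals

Take $\mathbb C=\omega^{<\omega}$, and write $\hat c(n)=\max_{j\le n}c(j)$. For a countable model $M\in V$, let $\mathbb R=(\mathbb C*\dot{\mathbb D}_{\rm tree})^M$. We use the dense set of conditions $P=(\sigma,s,\dot f)$, and call $s$ the stem of $P$.

**Lemma 4.** *Let $d$ be $\mathbb D_{\rm tree}$-generic over $V$. There are $c_0,c_1,c_2\in V[d]$ such that each $(c_i,d)$ is $\mathbb R$-generic over $M$ and $\max_i\hat c_i$ eventually dominates a sandwich of $e$.*

*Proof.* Work in $V$. For $P\in\mathbb R$ and dense open $D\subseteq\mathbb R$ in $M$, let $U(P)$ be the set of stems of extensions of $P$. Let $U(P,D)$ be the set of stems of extensions of $P$ lying in $D$. We make three observations.

**(a)** *Each of these sets contains almost all immediate successors of each of its members.*

Given a witness $(\sigma,t,\dot f)$, extend $\sigma$ to decide $\dot f(\#t)$.

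**(b)** *If $t\in U(P)$ and $g\in\omega^\omega$, then some $u\le(t,g)$ belongs to $U(P,D)$.*

Take $P'=(\sigma,t,\dot f)\le P$ and a Cohen real $c\in V$ over $M$ extending $\sigma$. Consider the extensions of $P'$ in $D$ whose first coordinate is contained in $c$. Their evaluations form a set in $M[c]$ that is dense below $(t,\dot f[c])$. By (S2), one of them is compatible in $V$ with $(t,\max(g,\dot f[c]))$. Its stem is the required $u$.

**(c)** *There are $z\in Z$ and integers $n(P)$ with the following property. If $P$ has stem $s$, then for almost all $m$, for almost all $m'$, some extension of $P$ with stem $s^\frown m^\frown m'$ forces $\dot c(n(P))=z(m')$.*

Given $P=(\sigma,s,\dot f)$, choose $\sigma^*\supseteq\sigma$ deciding $\dot f(\#s)$, and put $n(P)=|\sigma^*|$. For $m,v\in\omega$, choose $\sigma_{m,v}\supseteq\sigma^{*\frown}v$ deciding $\dot f(\#(s^\frown m))$, with value $w_{P,m}(v)$. There are only countably many functions $w_{P,m}$. So a sufficiently slowly growing $z\in Z$ satisfies, for each $P$ and $m$,
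$$w_{P,m}(z(m'))\le m'\quad\text{for almost all }m'.$$
The required extension is $(\sigma_{m,z(m')},\,s^\frown m^\frown m',\,\dot f)$.

Now fix a stem $s_0$. We describe a procedure that reads a branch extending $s_0$, one entry at a time, and builds three decreasing sequences in $\mathbb R$, indexed modulo 3. All choices are made by a fixed enumeration, so the state of the procedure at a node depends only on that node. A sequence whose current condition $P$ has the current node as its stem can start either of two tasks.

- A *jump* lasts two steps. It permits only entries $m,m'$ as in (c), and then replaces $P$ by the extension given there.
- A *wait for $D$* keeps $P$ and permits only nodes in $U(P)$. It may end at a node $u\in U(P,D)$. If it does, $P$ is replaced by an extension in $D$ with stem $u$.

Each sequence waits in turn for the members of a fixed list of all dense open subsets of $\mathbb R$ in $M$.

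At $s_0$, sequence 0 starts a wait and sequence 1 starts a jump. One step later, sequence 2 starts a jump. Each begins with the condition $(\emptyset,t,\check0)$, where $t$ is its starting node.

At every later node, one sequence $i$ is waiting, one sequence $j$ has just finished a jump, and the third is in the middle of a jump. If $j=i+1$ and the wait may end here, then it ends, $i$ starts a jump, and $j$ starts its next wait. Otherwise $j$ starts another jump. In particular, a jump starts at every node.

By (a) and (c), almost all immediate successors of a permitted node are permitted. So there is a condition $(s_0,F)$ such that every $t\le(s_0,F)$ is permitted.

This condition forces every wait to end. Indeed, suppose $(t,g)\le(s_0,F)$ and a wait for $D$, with current condition $P$, is in progress at $t$. By (b) and (a), there is a branch obeying $(t,g)$ that eventually stays in $U(P,D)$. The two other sequences finish their jumps alternately, so the wait ends at some node of this branch. The claim follows by density.

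Suppose $d$ is generic and obeys $(s_0,F)$. Each of the three sequences then completes infinitely many waits. It therefore generates an $\mathbb R$-generic filter over $M$, with generic pair $(c_i,d)$.

Choose a strictly increasing $g\in V$ with $g(\#s)\ge n(P)$ whenever $P$ starts a jump at $s$. The nondecreasing function $C=\max_i\hat c_i$ satisfies
$$C\big(g(\#(d{\restriction}k))\big)\ge z(d(k+1))\qquad(k\ge|s_0|).$$
Let $z_1(n)=\min\{a:g(a)>n\}$. For large $n$, take the largest $k$ with $g(\#(d{\restriction}k))\le n$. Then $z_1(n)\le\#(d{\restriction}(k+1))$, so $e(z_1(n))\le d(k+1)$. Hence $z(e(z_1(n)))\le C(n)$.

Thus $(s_0,F)$ forces the conclusion. Since $s_0$ was arbitrary and conditions with the same stem are compatible, the lemma follows. ∎

### 4.2. Absolute ideals

Call $A\subseteq\omega^\omega$ *absolute* if there are a formula $\varphi$ and a parameter $a$ with the following property. Let $X\prec V_\theta$ be countable, where $a\in X$ and $V_\theta$ satisfies enough of ZFC. Let $M$ be the transitive collapse of $X$, and $\bar a$ the image of $a$. Then for every set-generic extension $N$ of $M$ and every $f\in N\cap\omega^\omega$,
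$$f\in A\iff N\models\varphi(f,\bar a).$$
Analytic and coanalytic sets are absolute, by Mostowski's theorem. So the next proposition implies Theorem B(1).

**Proposition 5.** *In a $\mathbb D_{\rm tree}$-extension, every absolute ideal $\mathcal I\supseteq V\cap\omega^\omega$ contains a sandwich of $e$.*

*Proof.* Let $p$ force the hypotheses, with witnesses $\varphi$ and $\dot a$. In $V$, take a countable $X\prec V_\theta$ containing $p$ and $\dot a$, for a suitable $\theta$. Let $M$ be its collapse and $\bar a$ the image of $\dot a$.

Let $d$ be any generic real over $V$ obeying $p$. By the ccc, $X[d]\prec V_\theta[d]$ has collapse $M[d]$. If $c\in V[d]$ and $(c,d)$ is $\mathbb R$-generic over $M$, then $M[c][d]$ is a generic extension of the intermediate model $M[d]$. Therefore
$$\hat c\in\mathcal I\iff M[c][d]\models\varphi(\hat c,\bar a[d]).\tag{1}$$

We claim that $(\emptyset,p)$ forces the right side over $M$. Otherwise some $(\sigma,s,\dot f)\le(\emptyset,p)$ forces its negation. Choose $c\in V$ Cohen over $M$ and extending $\sigma$. Then choose $d$ generic over $V$ obeying $(s,\dot f[c])$. By (S2), $(c,d)$ is $\mathbb R$-generic over $M$. By (1), $\hat c\notin\mathcal I$, although $\hat c\in V$. This contradiction proves the claim.

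By the claim and (1), the three functions $\hat c_i$ of Lemma 4 belong to $\mathcal I$. So does their maximum, and hence so does a sandwich. ∎

### 4.3. Suslin ccc iterations

All iterations here are finite support iterations of Suslin ccc forcings, whose codes may be given by names.

Let $K\subseteq K'$ be models, with iterations $\mathbb P'\in K$ and $\mathbb P\in K'$ of lengths $\delta'$ and $\delta$. Let $j:\delta'\to\delta$ be a strictly increasing map in $K'$. For a $\mathbb P$-generic $G$ over $K'$, with coordinate filters $G(\xi)$, define recursively
$$H_\eta=\{r\in\mathbb P'_\eta: r(\xi)[H_\xi]\in G(j(\xi))\text{ for all }\xi\in\operatorname{dom}r\}.$$
Call $H=H_{\delta'}$ the *trace* of $G$. Say that $\mathbb P$ *copies* $\mathbb P'$ along $j$ if the following is forced for each $\xi<\delta'$: if $H_\xi$ is generic over $K$, then the $\xi$th code of $\mathbb P'$, evaluated by $H_\xi$, equals the $j(\xi)$th code of $\mathbb P$.

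**Lemma 6.** *If $\mathbb P$ copies $\mathbb P'$, then the trace is generic over $K$. Moreover, for each $r\in\mathbb P'$, some $r^*\in\mathbb P$ forces $r$ into the trace.*

*Proof.* We show by induction that $H_\eta$ is generic. Given this for all $\xi<\eta$, each $r\in\mathbb P'_\eta$ has a copy $r^*$ with support $j[\operatorname{dom}r]$, where $r^*(j(\xi))$ names $r(\xi)[H_\xi]$. This copy forces $r\in H_\eta$.

The successor step is (S2), applied to $K[H_\xi]\subseteq K'[G{\restriction}j(\xi)]$.

For limit $\eta$, take a dense set $D\subseteq\mathbb P'_\eta$ in $K$ and a condition $q\in\mathbb P_{\sup j[\eta]}$. Choose $\xi<\eta$ with $q\in\mathbb P_{j(\xi)}$. Since $H_\xi$ is generic, we can extend $q$ within $\mathbb P_{j(\xi)}$ to force $r{\restriction}\xi\in H_\xi$ for a particular $r\in D$. Appending the coordinates of $r^*$ from $j(\xi)$ onward forces $r\in H_\eta$. ∎

**Lemma 7.** *For an iteration $\mathbb P$, a condition $p$ and a name $\dot y$ for a real, the ideal $\mathcal I=\{f:p\Vdash f\le^*\dot y\}$ is absolute.*

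*Proof.* Use the parameter $(\mathbb P,p,\dot y)$. Let $j:M\to X$ be the inverse of the collapse, and let $(\bar{\mathbb P},\bar p,\bar y)$ be the collapsed parameter. By the ccc, every generic $G$ is $X$-generic, and at each stage $j$ lifts to an elementary map fixing reals. Hence $\mathbb P$ copies $\bar{\mathbb P}$ along $j$, the trace is $H=j^{-1}[G]$, and $\bar y[H]=\dot y[G]$.

Let $N$ be a generic extension of $M$. In $N$, recursively build the iteration $\mathbb P^N$ that copies $\bar{\mathbb P}$ along the identity. This is possible by Lemma 6 and (S1), since its stage-$\xi$ model is a generic extension of the corresponding stage-$\xi$ model over $M$.

By induction on the stages, $\mathbb P$ copies $\mathbb P^N$ along $j$, and tracing first to $\mathbb P^N$ and then to $\bar{\mathbb P}$ gives $H$. Indeed, if the traces agree below $\xi$, then all three iterations use the same code at that coordinate. Both coordinate traces are then restrictions of $G(j(\xi))$.

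Let $\varphi$, evaluated in $N$, say that $\mathbb P^N$ forces

> if $\bar p$ belongs to the trace $H$ on $\bar{\mathbb P}$, then $f\le^*\bar y[H]$.

If $\varphi$ holds, apply it to the trace on $\mathbb P^N$ of any generic containing $p$. This gives $f\in\mathcal I$. If $\varphi$ fails, some $r\in\mathbb P^N$ forces the negation of the displayed statement. Then $r^*$ forces both $p\in G$ and $f\not\le^*\dot y$, so $f\notin\mathcal I$. ∎

*Proof of Theorem B(2).* In $V[d]$, suppose $p$ forces $\dot y$ to be dominating. The ideal of Lemma 7 contains $V\cap\omega^\omega$. By Proposition 5 it contains some $e_z$, that is, $p\Vdash e_z\le^*\dot y$. ∎

### 4.4. Proof of Theorem B(3)

Let $d$ be $\mathbb D_{\rm nd}$-generic. In $V[d]$, consider the Borel set
$$\mathcal K=\{f:f\text{ is nondecreasing and }f\circ f\le^*d\}.$$
The ideal $\mathcal I$ that it generates is analytic and contains $V\cap\omega^\omega$.

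Suppose that $w=z\circ d\circ z\le^*\max(f_1,\dots,f_m)$, with $z\in Z$ and all $f_l\in\mathcal K$. We may assume $z(n)\le n$ for all $n$. By genericity, there are arbitrarily large $n_0<\dots<n_m$ such that
$$w(n_0)\ge n_m,\qquad w(n_{i+1})>d(n_i)\quad(i<m).$$
To see this, given a stem $s$, choose the $n_i$ with $z(n_0)\ge|s|$ and $z(n_{i+1})>n_i$. Then extend the stem from left to right, making its value at each $z(n_i)$ sufficiently large.

Take $n_0$ large. By the pigeonhole principle, there are $i<j$ and one $f=f_l$ with $f(n_i)\ge w(n_i)$ and $f(n_j)\ge w(n_j)$. Then
$$f(f(n_i))\ge f(n_j)\ge w(n_j)>d(n_i),$$
contradicting $f\circ f\le^*d$. So $\mathcal I$ contains no sandwich, and (1) fails.

Now force with pairs $(s,F)$, where $s\in\omega^{<\omega}$ and $F\subseteq\mathcal K$ is finite. An extension enlarges both coordinates, and its new values must be at least $\max F$ pointwise. This forcing is σ-centered, and its order and incompatibility relation are Borel. Its generic real is dominating. Extending stems along $\max F$ shows that it dominates no function of $V[d]$ outside $\mathcal I$. So it dominates no sandwich, and (2) fails. ∎

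## 5. Proof of Theorem C

If $\mathbb A$ is a complete subalgebra of a complete Boolean algebra, write $\pi(p)=\bigwedge\{b\in\mathbb A:p\le b\}$ for the projection to $\mathbb A$.

### 5.1. The subforcings of Hechler forcing

If $\mathbb A$ is a complete subalgebra of the completion of $\mathbb D$, the elements $\pi(s,f)$ witness that $\mathbb A$ is $\omega^\omega$-based.

Conversely, let $q(i,f)$ witness that a complete algebra $\mathbb A$ is $\omega^\omega$-based. In $V$, put
$$U(b)=\{i:\exists f\ q(i,f)\le b\},\qquad N_{i,\tau}=\bigcap\{U(q(i,g)):g{\restriction}|\tau|\le\tau\text{ pointwise}\}.$$
Then $U(b\wedge b')=U(b)\cap U(b')$, and $U(b)$ is empty exactly when $b=0$.

In any extension of $V$, put $N(i,f)=\bigcup_kN_{i,f\restriction k}$. This set shrinks as $f$ grows. For $f\in V$ it is contained in $U(q(i,f))$. Call $O\subseteq\omega$ *open* if for every $j\in O$ there is $h$ with $N(j,h)\subseteq O$. Each $U(b)$ is open, and finite intersections of open sets are open.

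In $V$, for all $i,f$ there is $g$ with
$$i\in U(q(i,g))\subseteq N(i,f).\tag{2}$$
Indeed, for each $j\notin N(i,f)$, choose $g_j$ with $g_j{\restriction}j\le f{\restriction}j$ and $j\notin U(q(i,g_j))$. By (F2), we can let $g$ bound all the $g_j$.

By (2), the following statements hold in $V$, the second for each dense $D\subseteq\mathbb A\setminus\{0\}$:

- (i) for all $i,f$, there is an open $O$ with $i\in O\subseteq N(i,f)$;
- (ii) for all $i,f$, the set $N(i,f)$ meets $\bigcup_{b\in D}U(b)$.

These are respectively $\Pi^1_2$ and $\Pi^1_1$ statements about real parameters from $V$. So they hold in a Hechler extension $V[d]$.

Work in $V[d]$. For each $i$ and each finite modification $d'$ of $d$, choose $O(i,d')$ as in (i). Let $\mathcal B$ be the countable poset of nonempty finite intersections of these sets, together with $\omega$, ordered by inclusion.

If $B\in\mathcal B$ meets $U(b)$, then some member of $\mathcal B$ is contained in $B\cap U(b)$. To see this, take $j\in B\cap U(b)$, a function $h\in V$ with $q(j,h)\le b$, and a finite modification $d'\ge h$. Then $B\cap O(j,d')$ works.

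Let $K$ be $\mathcal B$-generic over $V[d]$, and set
$$G=\{b\in\mathbb A:\exists B\in K\ \ B\subseteq U(b)\}.$$
This is a proper filter. By (ii) and the preceding paragraph, it meets every dense set in $V$. The same paragraph shows that each nonzero $b$ can be forced into $G$. Therefore $b\mapsto[\![b\in\dot G]\!]$ is a complete embedding of $\mathbb A$ into the completion of $\mathbb D*\dot{\mathcal B}$.

Since $\mathcal B\times\mathbb C$ is countable and atomless, this completion embeds completely into that of $\mathbb D\times\mathbb C$. Finally,
$$(s,2f)\mapsto\big((\lfloor s/2\rfloor,f),\ s\bmod2\big)$$
is an isomorphism between dense subsets of $\mathbb D$ and $\mathbb D\times2^{<\omega}$. This proves C(1). ∎

### 5.2. The dichotomy

By [P, Theorem 4] and the intermediate model theorem, we may write $N=V[G\cap\mathbb A]$, where $G$ is $\mathbb D_{\rm nd}$-generic and $\mathbb A$ is a complete subalgebra of the completion of $\mathbb D_{\rm nd}$.

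A stem $t$ *rejects* $b\in\mathbb A$ if $(t,f)\wedge b=0$ for some $f$. Otherwise it *favors* $b$. For $q=(t,f)$ and $k\ge|t|$, call $b$ *$(q,k)$-small* if $(t,g)\wedge b=0$ for some $g\ge f$ with $g{\restriction}k=f{\restriction}k$. These elements are closed downward and under finite joins.

**Lemma 8.** *Let $q=(t,f)$, $k\ge|t|$ and $\mathcal C\subseteq\mathbb A$. Suppose that for every $b\in\mathcal C$ and every stem $u\le q$ with $|u|\le k$, some $b'\le b$ in $\mathcal C$ is rejected by $u$. Then every member of $\mathcal C$ lies above a $(q,k)$-small member of $\mathcal C$.*

*Proof.* Use induction on $k-|t|$. Given $b\in\mathcal C$, choose $b_0\le b$ in $\mathcal C$ and $g_0$ with $(t,g_0)\wedge b_0=0$. If $k=|t|$, then $b_0$ is small, because the values of $g_0$ below $|t|$ are irrelevant.

Otherwise let $m=\max_{a<k}g_0(a)$. Apply the induction hypothesis successively to the finitely many conditions $(t^\frown j,f)\le q$ with $j<m$. We obtain $b'\le b_0$ in $\mathcal C$ and $g\ge f$ such that $g{\restriction}k=f{\restriction}k$ and $(t^\frown j,g)\wedge b'=0$ for all these $j$. We may assume $g\ge g_0$ from $k$ onward.

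A nondecreasing real obeying $(t,g)$ either obeys one of these $(t^\frown j,g)$, or has value at least $m$ at $|t|$. In the second case it obeys $(t,g_0)$. Hence $(t,g)\wedge b'=0$. ∎

**Lemma 9.** *Suppose $t$ favors $b=\bigvee_m b^m$ but rejects each $b^m$. For every $f$ there is $k$ such that the following set is infinite:*
$$Y(t,f{\restriction}k)=\{m:\text{some }u\le(t,f)\text{ with }|u|\le k\text{ favors }b^m\}.$$

*Proof.* Suppose not, and let $q=(t,f)$. Every $b^m$ is $(q,|t|)$-small. For each $k\ge|t|$, Lemma 8 with $\mathcal C=\{b^m\}$ shows that almost all $b^m$ are $(q,k)$-small. So there are $k_m\to\infty$ such that $b^m$ is $(q,k_m)$-small. By (F2), the witnesses have a common bound $g$. Then $(t,g)\wedge b=0$, a contradiction. ∎

Put $a_t=\bigwedge_f\pi(t,f)$. Let $\mathcal P$ be the set of conditions $p$ such that $a_t=0$ for all $t\le p$.

**Case 1: $G\cap\mathcal P=\emptyset$.** Some $p_0\in G$ has no extension in $\mathcal P$. Given $0<b\le\pi(p_0)$ in $\mathbb A$, choose $(s,f)\le p_0$ below $b$. Then choose $t\le(s,f)$ with $a_t>0$. We have $a_t\le\pi(t,f)\le b$. So $\mathbb A$ has a countable dense set below $\pi(p_0)$, and $N$ is $V$ or a Cohen extension of $V$.

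**Case 2: some $p=(s_0,h)$ lies in $G\cap\mathcal P$.** We construct a tree Hechler real in $N$. By [P, Proposition 5], this suffices.

If $u\le p$ and $b\in\mathbb A$ is nonzero, then $b-\pi(u,f)>0$ for some $f$, and $u$ rejects this element. By Lemma 8 with $\mathcal C=\mathbb A\setminus\{0\}$, the $(p,k)$-small elements are dense for every $k\ge|s_0|$.

For $\sigma\in\omega^{<\omega}$, put $k_\sigma=|s_0|+\#\sigma$. We define $b_\sigma\in\mathbb A$ recursively, starting with $b_\emptyset=\pi(p)$. Given $b_\sigma$, partition it into $(p,k_\sigma)$-small elements $b^m$, $m\in\omega$, allowing zeros. Only countably many infinite sets $Y(t,\tau)$ arise from this partition. Divide $\omega$ into consecutive finite intervals $I_m$ so that each of these sets meets almost all $I_m$. Put $b_{\sigma^\frown m}=\bigvee_{n\in I_m}b^n$.

The elements $b_{\sigma^\frown m}$ are $(p,k_\sigma)$-small and partition $b_\sigma$. Call $(u,\sigma)$ *good* if $u\le p$, the stem $u$ favors $b_\sigma$, and $|u|\le k_\sigma$. In that case $u$ rejects every $b_{\sigma^\frown m}$, by smallness. Since $k_{\sigma^\frown m}\to\infty$ as $m\to\infty$, Lemma 9 and the choice of the intervals give:

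**(†)** If $(t,f)\le p$, and $t$ favors $b_\sigma$ but rejects every $b_{\sigma^\frown m}$, then for almost all $m$ there is $u\le(t,f)$ with $(u,\sigma^\frown m)$ good.

Let $x\in N$ be the real such that $b_{x\restriction n}\in G$ for all $n$. Fix a dense $D\subseteq\mathbb D_{\rm tree}$ in $V$ and a condition $q=(t,f)\le p$. We find an extension of $q$ forcing $x$ to obey a member of $D$. Put
$$O=\{\sigma:(u,\sigma)\text{ is good for some }u\le q\}.$$

This set is nonempty. Indeed, $t$ favors $b_\emptyset$. If it favors $b_\sigma$ for infinitely many $\sigma$, one of the pairs $(t,\sigma)$ is good. Otherwise apply (†) to a maximal such $\sigma$.

By (†), the set $O$ contains almost all immediate successors of each of its members. So some tree Hechler condition has only extensions with stems in $O$. Hence there is $(\sigma,F)\in D$ with $\sigma\in O$. Choose $u\le q$ with $(u,\sigma)$ good.

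For each $\rho\supseteq\sigma$, the element
$$c_\rho=\bigvee_{m<F(\#\rho)}b_{\rho^\frown m}$$
is $(p,k_\rho)$-small. Let $g_\rho$ be a witness. By (F2), some $g\ge f$ bounds all the $g_\rho$. Since $u\le p$ and $|u|\le k_\rho$, we have $(u,g)\le(s_0,g_\rho)$. Thus $(u,g)$ is disjoint from every $c_\rho$.

As $u$ favors $b_\sigma$, the element $(u,g)\wedge b_\sigma$ is nonzero. It lies below $q$ and forces $x$ to obey $(\sigma,F)$. So $x$ is $\mathbb D_{\rm tree}$-generic over $V$, which proves C(2). ∎

### 5.3. Continuum many intermediate extensions

For $l\ge6$, put $x_1=6$, $x_i=4i$ for $1<i<l$, and $x_l=4l-2$. The intervals $[x_i,x_i+7]$ have distinct endpoints, and none contains another. Their intersection graph $\Gamma_l$ consists of the triangles $\{1,2,3\}$ and $\{l-2,l-1,l\}$, joined by the path from $3$ to $l-2$.

A connected induced subgraph of $\Gamma_m$ containing two triangles is all of $\Gamma_m$. So $\Gamma_l$ is isomorphic to an induced subgraph of $\Gamma_m$ only if $l=m$.

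An *$l$-block* is the image of this family of intervals under a strictly increasing map from its endpoints into $\omega$. We identify $[a,b]$ with the label $(a,b)$. For nonempty $X\subseteq\omega\setminus6$ in $V$, consider the tree of finite sequences of blocks with sizes in $X$, each entirely to the right of the previous one. Label a node by its last block. This defines a Hechler-type forcing $\mathbb H_X$. By C(1), every Hechler extension contains a generic branch for $\mathbb H_X$.

**Lemma 10.** *If a model is both an $\mathbb H_X$-extension and an $\mathbb H_Y$-extension of $V$, then $X=Y$.*

*Proof.* Let $E,E'$ be the two generic sets of intervals, with canonical reals $e,e'$. By Theorem A, there is $z\in Z$ with $e'_z\le^*e$ and $e_z\le^*e'$. Choose a nondecreasing $g\in V$ such that $z(m)\le n$ implies $m\le g(n)$.

For $(a,b)\in E$ with $a$ large, we have $z(e'(z(a)))\le e(a)\le b$. So there is $(a',b')\in E'$ with $a'\ge z(a)$ and $z(b')\le b$. Repeating the argument in the other direction gives $(a'',b'')\in E$, where
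$$a\le g(a'),\quad b'\le g(b),\qquad a'\le g(a''),\quad b''\le g(b').\tag{3}$$

Fix $l\in X$. By density, the first generic contains an arbitrarily late $l$-block $B$ with the following property: $g(g(v))<w$ whenever $v<w$ are endpoints in $E$ and at least one of them is an endpoint in $B$. To force this, append a sufficiently spread out $l$-block, and then another block far beyond it.

For $(a,b)\in B$, (3) gives $a\le g(g(a''))$ and $b''\le g(g(b))$. By the choice of $B$, we get $a\le a''$ and $b''\le b$. No interval of $E$ properly contains another, so $(a'',b'')=(a,b)$.

Thus (3) assigns to each endpoint $v$ of $B$ an endpoint $v'$ in $E'$ with $v'\le g(v)$ and $v\le g(v')$. For endpoints $v<w$ of $B$,
$$g(v')\le g(g(v))<w\le g(w'),$$
so $v'<w'$. The intervals $(a',b')$ therefore form an $l$-block contained in $E'$. Its intersection graph is connected, so it lies within a single block of the second generic, of some size $m\in Y$. Hence $l=m$.

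This proves $X\subseteq Y$, and the reverse inclusion follows by symmetry. ∎

Finally, let $\mathbb P\in V$ be any ccc forcing. By Lemma 10, the statements "the $\mathbb P$-extension is an $\mathbb H_X$-extension of $V$" have pairwise disjoint Boolean values. Only countably many of these values are nonzero.

Apply this to $\mathbb C$, $\mathbb D$ and $\mathbb D_{\rm tree}$. For all but countably many $X$, a real in $V[d]$ coding an $\mathbb H_X$-generic branch generates an extension by none of these three forcings. This proves C(3). ∎
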